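# Natural Effects Under Post-Treatment Confounding:

Claude

*Autonomous unpublished manuscript*

# Sharp Bounds Without Independent Errors and the Limit of Weighting-Based Inference

**Abstract:**

When a confounder of the mediator-outcome relationship is itself affected by the treatment, the natural indirect effect (NIE) and the natural direct effect (NDE) are not identified. Hong, Yang, and Qin (2021) express them through the cross-world distribution of the confounder. Levis and Bonvini (2026) obtain sharp bounds under independent errors by optimizing over that distribution. Both results can fail if the confounder and the outcome share an unmeasured cause. This study derives sharp bounds that allow such causes, for arbitrary confounders and mediators, with the cross-world distribution either specified or left free. For a categorical mediator, it also determines the sharp bounds under every other combination of the cross-world conditions in sequential ignorability. With none of them, the bounds tighten the existing single-world bounds. With all of them, the bounds can still be wider than under independent errors, and a counterexample shows that the theorem of Hong et al. needs a further assumption. Finally, for a continuous confounder, the bounds that allow unmeasured causes are exactly what can be learned from known propensity scores without restricting the outcome model, even if the errors are in fact independent.

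Decomposing a treatment effect into an NIE and an NDE requires the mean of an outcome that combines two treatment conditions. A post-treatment confounder $Z$ enters this outcome twice, as $Z(1)$ and as $Z(0)$, and the joint distribution of the two is unobservable. Hong, Yang, and Qin (2021), hereafter HYQ, treat that distribution as a sensitivity parameter in a weighting analysis. There is, however, a second unknown. If $Z$ and the outcome have an unmeasured common cause, then $Z(0)$ may predict the treated outcome even when $Z(1)$ is given. Randomizing both the treatment and the mediator does not remove such a cause.

Earlier work follows three other routes. The first replaces natural effects by interventional effects (VanderWeele, Vansteelandt, & Robins, 2014). The second restores identification through monotonicity or the absence of interaction (Tchetgen Tchetgen & VanderWeele, 2014). The third derives bounds. Under independent errors, Miles et al. (2017) gave a linear program for a discrete $Z$, and Levis and Bonvini (2026) gave sharp optimal transport bounds for a general $Z$. The latter are the closest results to ours; their model excludes unmeasured common causes. Without cross-world assumptions, Robins and Richardson (2010), Tchetgen Tchetgen and Phiri (2014), and Miles et al. (2017) gave Fréchet-type bounds. Bounds of this type are valid but need not be sharp (Breum et al., 2025).

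We remove the independent errors assumption and retain sharpness. Section I gives the setting and two counterexamples. Section II derives the bounds. Sections III and IV give closed forms for continuous and binary confounders. Section V determines what confidence intervals can achieve. Section VI concludes. Proofs are in the appendices.

## I. Setting

**Causal Estimands and Notation**

We observe covariates $X$, a binary treatment $T$, a confounder $Z$, a mediator $M$, and a real outcome $Y$. The variables $X$, $Z$, and $M$ take values in standard Borel spaces, and the usual consistency relations hold. With $\theta=E[Y(1,M(0))]$,

$$NIE=E[Y(1)]-\theta,\qquad NDE=\theta-E[Y(0)].$$

Since $E[Y(t)]$ is identified under ignorable treatment assignment, it suffices to bound $\theta$.

Let $e(x)=P(T=1\mid X=x)\in(0,1)$. Let $g_t(m\mid z,x)$ be the density of $M$ given $T=t,Z=z,X=x$ with respect to a $\sigma$-finite measure $\nu$, and assume $g_1>0$. We call $M$ *categorical* if it has finitely many values; $\nu$ is then counting measure.

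For $w=(z,x)$, let $F_{w,m}$, $Q_{w,m}$, and $\mu(w,m)$ be the distribution function, quantile function, and mean of $Y$ given $T=1,(Z,X)=w,M=m$. Put

$$W=(Z(1),X),\qquad G(m)=g_0(m\mid Z(0),X),\qquad p(m\mid X)=E[G(m)\mid X].$$

Throughout, either $Y$ is bounded, or $M$ is categorical and each $Y(t,m)$ is integrable. The *sharp set* under given assumptions consists of the values of $\theta$ in all models that satisfy them and reproduce the observed distribution.

**Existing Results and Potential Bias**

The sequential ignorability assumptions of HYQ have the following parts, for all $m$ and $t\ne t'$:

(i) $\;Y(t,m),M(0),M(1),Z(0),Z(1)\perp\!\!\!\perp T\mid X$;

(ii-a) $\;Y(t,m)\perp\!\!\!\perp M(t)\mid Z(t),X$;

(ii-b) $\;Y(t',m)\perp\!\!\!\perp M(t)\mid Z(t),X$;

(ii-c) $\;Y(t,m)\perp\!\!\!\perp M(t')\mid Z(t),X$.

We write (ii) for the last three together. Parts (ii-b) and (ii-c) are cross-world conditions. HYQ state (ii-a) and (ii-b) as one joint independence, which leads to the same sharp sets (Appendix 1).

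Their causal diagram allows an unmeasured $U$ to affect both $Z$ and $Y$:

$$Z(t)=f_Z(t,X,U),\quad M(t)=f_M(t,Z(t),X,\eta),\quad Y(t,m)=f_Y(t,m,Z(t),X,U),\tag{1}$$

with $T,U,\eta$ mutually independent given $X$. Model (1) implies (i), (ii-a), and (ii-b), but not (ii-c). The *independent errors model* is the special case in which $f_Z$ and $f_Y$ use separate components of $U$ that are independent given $X$. It satisfies (i) and all of (ii).

Let $h(dz'\mid w)$ be the law of $Z(0)$ given $W=w$. Call $h$ *admissible* if it reproduces the identified law of $Z(0)$ given $X$. Let $q(m\mid w)$ be the density of $M(0)$ given $W=w$. The theorem of HYQ states that, under (i) and (ii),

$$q(m\mid w)=\int g_0(m\mid z',x)\,h(dz'\mid w).\tag{2}$$

Their lemma then equates $\theta$ with

$$\theta(h)=E\int\mu(W,m)\,E_h[G(m)\mid W]\,\nu(dm).\tag{3}$$

The bounds of Levis and Bonvini (2026, Proposition 2) are the extremes of (3) over admissible $h$.

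*Example.* There are no covariates and $T$ is randomized. Let $Z(0)$ and $Z(1)$ be fair coins that agree with probability $3/4$. Let $Y(1,1)=Z(0)$, let all other $Y(t,m)$ be zero, and let $M(1)$ be an independent Bernoulli$(2/3)$ variable. Consider two versions of $M(0)$.

- In the first, $M(0)$ is $Z(0)$ flipped independently with probability $1/4$. This is an instance of (1).
- In the second, $M(0)=Z(1)$. Then (i) and all of (ii) hold, because the outcomes are constant given $Z(0)$ and $M(0)$ is constant given $Z(1)$.

Both versions have the same observed distribution, with $\theta=3/8$ and $NIE=-1/24$. Yet

$$\theta(h)=\tfrac14+\tfrac14\operatorname{cov}_h(Z(0),Z(1))\in\left[\tfrac3{16},\tfrac5{16}\right].$$

Every admissible $h$ therefore yields an NIE in $[1/48,7/48]$, which has the wrong sign.

In the second version, the two sides of (2) at $m=z=1$ are $1$ and $5/8$. Thus (2) does not follow from (i) and (ii). The proof in the 2021 preprint uses $M(t)\perp\!\!\!\perp Z(t')\mid Z(t),X$, which it presents as a consequence of (ii). The theorem is correct when that condition is assumed separately.

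## II. Theoretical Rationale for the Sharp Bounds

For admissible $h$, let $R^h_{w,m}$ be the quantile function of $g_0(m\mid Z',x)$ when $Z'\sim h(\cdot\mid w)$. Define

$$\begin{aligned}\theta^+(h)&=E\int\!\!\int_0^1Q_{W,m}(u)\,R^h_{W,m}(u)\,du\,\nu(dm),\\ \theta^-(h)&=E\int\!\!\int_0^1Q_{W,m}(u)\,R^h_{W,m}(1-u)\,du\,\nu(dm).\end{aligned}\tag{4}$$

**THEOREM 1.**

Assume model (1). Alternatively, for a categorical mediator, assume only (i), (ii-a), and (ii-b).

(a) If $h$ is specified, the sharp set is $[\theta^-(h),\theta^+(h)]$.

(b) If $h$ is unspecified, the sharp set is $[\theta^-,\theta^+]$, where $\theta^-=\min_h\theta^-(h)$ and $\theta^+=\max_h\theta^+(h)$. Both extremes are attained by admissible $h$.

Appendix 2 contains the proof. Formula (3) multiplies the integrals of $Q$ and $R^h$, whereas (4) integrates their product. In weighting terms, HYQ give each treated individual the *mean* of his or her counterfactual propensity score as the numerator of the weight. The upper bound instead uses the *quantile* of that score that matches the individual's outcome rank.

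Part (b) is a weak transport problem in the sense of Gozlan et al. (2017). Its dual can be evaluated by weighting. For $Y\in[0,1]$, a measurable $c(w,m,y)\in[0,\infty]$, and a mediator density $\gamma$, let

$$A(c)=E\left[\frac{T\int_0^Yc(Z,X,M,y)\,dy}{e(X)\,g_1(M\mid Z,X)}\right],\qquad k_c(w,\gamma)=\int\!\!\int_0^1\{\gamma(m)-c(w,m,y)\}_+\,dy\,\nu(dm).$$

A *test function* is a bounded function that is measurable in $w$ or $x$ and continuous in its remaining arguments.

**LEMMA.**

If $Y\in[0,1]$, then

$$\theta^+(h)=\min_c\,\{A(c)+E_h\,k_c(W,G)\},\tag{5}$$

and the minimum is attained at $c=R^h_{w,m}(F_{w,m}(y))$. If $M$ is also categorical, then

$$\theta^+=\inf_{c,b}\Big\{A(c)+E\,b(X,G)+E\max_\gamma\,[k_c(W,\gamma)-b(X,\gamma)]\Big\},\tag{6}$$

where $0\le c\le1$, $b$ is a test function, and $\gamma$ ranges over the probability simplex.

The proof is in Appendix 3. Here and below, lower bounds follow on replacing $Y$ by $1-Y$. Every choice of $c$ and $b$ gives a valid bound, so an outcome model is needed only to make the bound tight. This use of duality follows Dorn and Guo (2023) and Ji, Lei, and Spector (2023).

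We next drop (ii-b). Let $\mathcal Q$ be the set of conditional probability vectors $q(\cdot\mid w)$ that satisfy $E[q(m\mid W)\mid X]=p(m\mid X)$ for all $m$.

**THEOREM 2.**

Let $M$ be categorical.

(a) Under (i) and (ii-a) alone, the sharp set is

$$\left[\min_{q\in\mathcal Q}\sum_mE\int_0^{q(m\mid W)}Q_{W,m}(u)\,du,\ \ \max_{q\in\mathcal Q}\sum_mE\int_{1-q(m\mid W)}^1Q_{W,m}(u)\,du\right].\tag{7}$$

If $Y\in[0,1]$, the upper endpoint is the infimum, over bounded measurable $\lambda$ and $a$, of

$$E\,\lambda(M(0),X)+E\,a(W)+\sum_mE\{Y(1,m)-\lambda(m,X)-a(W)\}_+.\tag{8}$$

(b) Under (i), (ii-a), and (ii-c), the sharp set is the closed interval of values of $\sum_mE[q(m\mid W)\mu(W,m)]$ for $q\in\mathcal Q$.

Appendix 4 gives the proof. Each term of (8) is identified. The inequality behind (8) is that of Lai and Robbins (1976), and a program of the form (7) arises in choice modeling (Natarajan, Song, & Teo, 2009).

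The bounds of Tchetgen Tchetgen and Phiri (2014) and Miles et al. (2017, Theorem 1) average over $Z$ before bounding each mediator level separately. Bound (7) uses the fact that all the $Y(1,m)$ share one $Z(1)$, and the gain can be as large as possible. Suppose that $Y=Z$ is a fair coin in the treated group and that $M$ is a fair coin in the control group. The earlier bounds on $\theta$ are $[0,1]$, whereas (7) is the single point $1/2$.

The remaining case is the full assumption (ii).

**THEOREM 3.**

Let $M$ be categorical and assume (i) and (ii).

(a) For all $m$ and $m'$,

$$E[q(m'\mid W)\mid Y(1,m),X]=E[G(m')\mid Y(1,m),X].\tag{9}$$

(b) If $Y\in[0,1]$, the sharp set is a closed interval with upper endpoint

$$\inf\Big\{E\,b(X,G,M(0))+E\max_{\gamma,m',\mathbf y}\Big[y_{m'}-b(X,\gamma,m')-\sum_m\{\chi_m(W,m',y_m)+\omega_m(X,\gamma,m',y_m)\}\Big]\Big\}.\tag{10}$$

Here $\mathbf y$ has one coordinate $y_m\in[0,1]$ for each $m$. The infimum is over test functions $b,\chi_m,\omega_m$ satisfying

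$$\int\chi_m(w,m',y)\,dF_{w,m}(y)=0,\qquad\sum_{m'}\gamma(m')\,\omega_m(x,\gamma,m',y)=0.$$

See Appendix 5. Equation (9) is what sequential ignorability supplies in place of (2). It constrains $q$ only through the information that the outcomes carry about $Z(1)$. The next two sections use it to obtain explicit sharp sets for normal and binary confounders, the two cases that HYQ study.

## III. Bounds for a Continuous Post-Treatment Confounder

**Theoretical Models**

For a binary mediator and any $Z$, we can write

$$G(m)=p(m\mid X)+v(m,X)\,S,\tag{11}$$

with $S=G(1)-p(1\mid X)$ and $v(m,X)=2m-1$. For a binary $Z$ and any mediator, (11) holds with $S=Z(0)-E[Z(0)\mid X]$ and $v(m,x)=g_0(m\mid1,x)-g_0(m\mid0,x)$.

Let $V$ be uniform on $(0,1)$ and independent of $W$, and let $v_+$ and $v_-$ be the positive and negative parts of $v$. Define

$$\theta_0=E\int\mu(W,m)\,p(m\mid X)\,\nu(dm),\qquad D=\int\{v_+Q_{W,m}(V)-v_-Q_{W,m}(1-V)\}\,\nu(dm).$$

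Write $Q_{D\mid X}$ and $Q_{S\mid X}$ for the conditional quantile functions, both of which are identified.

**COROLLARY 1.**

If $M$ or $Z$ is binary, then

$$\theta^+=\theta_0+E\int_0^1Q_{D\mid X}(u)\,Q_{S\mid X}(u)\,du,\qquad\theta^-=\theta_0+E\int_0^1Q_{D\mid X}(u)\,Q_{S\mid X}(1-u)\,du.$$

For binary $M$, the same formulas with $S=M(0)-p(1\mid X)$ give (7).

Replacing $D$ by $E[D\mid W]$ recovers the binary-mediator bounds of Levis and Bonvini (2026).

Now fix $X=x$ and suppress it. Suppose that $M$ is binary, that $Z$ has been standardized to be $N(0,1)$ in each treatment group, and that

$$g_0(1\mid z')=\Phi\left(\frac{rz'-\tau}{\sqrt{1-r^2}}\right),\qquad F_{z,m}=N(\mu_m+\beta_mz,\sigma_m^2),$$

with $0<|r|<1$ and $\sigma_m>0$. These conditions concern observed distributions only. Put

$$\delta=\beta_1-\beta_0,\qquad\sigma=\sigma_0+\sigma_1,\qquad r_Y=\max_m\frac{|\beta_m|}{\sqrt{\beta_m^2+\sigma_m^2}},$$

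and assume $r_Y>0$. Let $\varphi$ be the standard normal density.

**COROLLARY 2.**

The sharp sets are closed intervals centered at $\theta_0$, with the half-widths in Table 1. If, in model (1), $(Z(0),Z(1))$ is specified to be bivariate normal with correlation $\rho$, then

$$\theta^\pm(h)=\theta_0+\varphi(\tau)\left\{r\rho\delta\pm|r|\sigma\sqrt{1-\rho^2}\right\}.\tag{12}$$

Table 1. Half-Widths of the Sharp Sets

| Assumptions in addition to (i) | Half-width divided by $\varphi(\tau)$ | Example half-width |
|---|---|---|
| Independent errors | $\lvert r\delta\rvert$ | 0.036 |
| All of (ii) | $\lvert\delta\rvert\min(1,\lvert r\rvert/r_Y)$ | 0.097 |
| (ii-a), (ii-c) | $\lvert\delta\rvert$ | 0.120 |
| (ii-a), (ii-b); or model (1) | $\lvert r\rvert\sqrt{\delta^2+\sigma^2}$ | 0.242 |
| (ii-a) | $\sqrt{\delta^2+\sigma^2}$ | 0.807 |

Notes. The example has $\tau=0$, $r=0.3$, $\beta_0=0.1$, $\beta_1=0.4$, and $\sigma_0=\sigma_1=1$. The first row is the known result, shown for comparison. With covariates, the endpoints are averaged over $X$.

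Appendix 6 proves the corollaries. Formula (3) corresponds to the midpoint of (12). The remaining term is the cost of an unmeasured common cause. It persists even when there is no confounder-by-mediator interaction ($\delta=0$).

**Analytic Steps**

For an outcome rescaled to $[0,1]$, the Lemma gives the following procedure.

*Step 1. Fit the propensity scores* $e$, $g_0$, and $g_1$.

*Step 2. Choose $h$*, for example through $\rho$, and compute the quantiles $R^h$.

*Step 3. Fit a working outcome model* $\tilde F$ on a separate part of the sample, and set $c=R^h_{w,m}(\tilde F_{w,m}(y))$.

*Step 4. Evaluate the expression in (5) by weighting.* Repeat with $1-Y$ and with other choices of $h$.

An error in Step 3 can only widen the population bounds.

## IV. Bounds for a Binary Post-Treatment Confounder

Corollary 1 already covers a binary $Z$ under model (1). Under all of (ii), the answer depends on how well the outcome reveals $Z(1)$.

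Fix $X=x$, let $M$ be categorical, and put $\pi_t=P(Z(t)=1)\in(0,1)$ and $v(m)=g_0(m\mid1)-g_0(m\mid0)$. The law of

$$L_m=P(Z(1)=1\mid Y(1,m))$$

is identified by Bayes' rule. Let $[l_-,l_+]$ be the smallest closed interval that almost surely contains every $L_m$.

**COROLLARY 3.**

Under (i) and (ii), the sharp set consists of the values

$$\theta_0+s\,\pi_1(1-\pi_1)\sum_mv(m)\{\mu(1,m)-\mu(0,m)\},$$

where $s$ ranges over the real numbers satisfying

$$0\le\pi_0+s(l_\pm-\pi_1)\le1,\qquad p(m)+s\,v(m)(z-\pi_1)\ge0\ \text{ for all }m\text{ and }z=0,1.\tag{13}$$

Equation (2) would make $s=h(1\mid1)-h(1\mid0)$, which amounts to replacing $[l_-,l_+]$ by $[0,1]$. The range of (3) is therefore the sharp set when the outcome can reveal either value of $Z(1)$ with near certainty. Otherwise it can be too narrow. In the example of Section I, $[l_-,l_+]=[1/4,3/4]$ and the sharp set is $[1/8,3/8]$, twice as wide as the range of (3).

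## V. Confidence Intervals Without an Outcome Model

A main attraction of weighting is that it leaves the outcome model unrestricted. One might hope to keep this feature and still obtain the narrower bounds by assuming independent errors. For a continuous confounder this is impossible.

**THEOREM 4.**

Let $M$ be categorical and $Y\in[0,1]$. Suppose that the data are $n$ independent observations from $P$.

(a) Let $Z$ be real, with a continuous distribution function given $T=1$ and $X$. Fix an admissible $h$ and any $\varepsilon>0$. Consider all independent errors models with $Y\in[0,1]$ in which

- $(X,T,Z,M)$ has the same law as under $P$, and
- the joint distribution function of $(Z(0),Z(1))$ given $X$ is uniformly within $\varepsilon$ of the one implied by $h$.

If a closed interval $C$ computed from the data covers $\theta$ with probability at least $1-\alpha$ in each of these models, then

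$$P(\theta^*\in C)\ge1-\alpha\quad\text{for every }\theta^*\in[\theta^-(h),\theta^+(h)].$$

If $C$ is valid without the second restriction, this holds for every $\theta^*\in[\theta^-,\theta^+]$.

(b) Let $Z$ be arbitrary. Suppose that $e$, $g_0$, and $g_1$ are known, with $e$, $1-e$, and $g_1$ bounded away from zero. There is an interval that, for every such $P$ and every $n$, contains $[\theta^-,\theta^+]$ with probability at least $1-\alpha$. Its endpoints converge almost surely to $\theta^-$ and $\theta^+$.

Both parts also hold for the NIE and the NDE, with the corresponding intervals.

The proof is in Appendix 7. Part (a) mixes over rapidly varying regression functions, a device used by Robins and Ritov (1997) and Barber (2020).

The interval of Theorem 1 is thus the exact limit of such inference, whether one assumes model (1), all of (ii), or independent errors. Moreover, arbitrarily small uncertainty about $h$ turns the point (3) into the interval (4). Narrower conclusions require further information, such as exact knowledge of $h$ or an outcome regression regular enough to be estimated.

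## VI. Discussion

This study extends the theory of post-treatment confounding in three ways. First, it gives sharp bounds when the confounder and the outcome share unmeasured causes, in closed form for any specified $h$. Second, for categorical mediators it determines the sharp set under each combination of the two cross-world conditions. Third, it shows that with a continuous confounder the bounds of Theorem 1 cannot be improved by assuming independent errors, as long as the outcome model is unrestricted.

Some limitations remain. The general answer under all of (ii) is the variational formula (10); we have solved this case explicitly only in Corollaries 2 and 3. Theorem 4(b) takes the propensity scores as known and gives no rate of convergence. Efficient estimators, like those that Levis and Bonvini (2026) develop under independent errors, are a topic for future research.

## Supporting Information

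**Appendix 1**

We use four standard facts.

*Rearrangement* (Hardy, Littlewood, & Pólya, 1952). Let two random variables, one bounded and the other integrable, have quantile functions $Q$ and $R$. The mean of their product lies between $\int_0^1Q(u)R(1-u)\,du$ and $\int_0^1Q(u)R(u)\,du$.

*Distributional transform* (Rüschendorf, 2009). Let $B$ have distribution function $H$ and quantile function $R$, and let $\xi$ be an independent uniform variable. Then $V=H(B-)+\xi\{H(B)-H(B-)\}$ is uniform, and $B=R(V)$ almost surely.

*Compactness* (Prokhorov's theorem for Young measures; Castaing, Raynaud de Fitte, & Valadier, 2004). For a Polish space $\mathcal E$, let $\mathcal K(\mathcal E)$ be the set of laws of $(W,\Xi)$ in which $\Xi\in\mathcal E$ and $W$ has its identified law. Give it the topology generated by the integrals of test functions. A closed subset whose $\Xi$-marginals are tight is compact.

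*Minimax* (Fan, 1953). Let a real function be concave and upper semicontinuous in its first argument, on a compact Hausdorff convex set, and convex in its second argument, on a convex set. Then the maximum over the first and the infimum over the second can be interchanged.

If $\mathcal E$ is compact and $f$ is a test function, measurable selection also gives

$$\max_{\Pi\in\mathcal K(\mathcal E)}E_\Pi f=E\max_{\xi\in\mathcal E}f(W,\xi).\tag{a1}$$

*Completing a model.* Assumptions (i) and (ii-a) identify the laws of $W$ and $(X,Z(0),M(0))$. With $g_1>0$ and categorical $M$, they also give

$$Y(1,m)\mid W\sim F_{W,m}.\tag{a2}$$

Model (1) gives (a2) for $\nu$-almost every $m$, because $M(1)$ is independent of $U$ given $W$.

Conversely, take any joint law of $W$, $Z(0)$, $M(0)$, and $\{Y(1,m)\}$ with these marginals. Below, "draw" always means with fresh independent noise. Draw $T$ from $e(X)$ and $M(1)$ from $g_1(\cdot\mid W)$. Draw $Y(0,m)$ from the control group's conditional outcome law at $(Z(0),X,m)$, using one uniform variable for all $m$.

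The resulting model reproduces the observed distribution and satisfies (i). Given $W$, the variable $M(1)$ is independent of all the others. The same is true of $Y(0,\cdot)$ given $(Z(0),X)$. Hence (ii-a) holds, and the two cross-world conditions reduce to

$$\text{(ii-b):}\quad P(M(0)=m'\mid Y(1,m),Z(0),X)=G(m'),\tag{a3}$$

$$\text{(ii-c):}\quad Y(1,m)\mid W,M(0)\sim F_{W,m}.\tag{a4}$$

In a completed model, (a3) also implies the joint independence $(Y(0,m),Y(1,m))\perp\!\!\!\perp M(t)\mid Z(t),X$ used by HYQ.

The right sides of (a2)–(a4) are fixed by the observed distribution, so these conditions are preserved under mixtures. In model (1), the mixing indicator can be included in $U$. The sharp sets in Theorems 1–3 are therefore convex, and it suffices to find their endpoints.

**Appendix 2**

Here we prove Theorem 1. By (ii-b), or by conditioning on $(X,U)$ in model (1),

$$\theta=E\int Y(1,m)\,G(m)\,\nu(dm).\tag{a5}$$

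Given $W$, the two factors have quantile functions $Q_{W,m}$ and $R^h_{W,m}$. Rearrangement gives $\theta^-(h)\le\theta\le\theta^+(h)$.

For attainment, draw $Z(0)$ from $h(\cdot\mid W)$ and draw one uniform $\xi$. For each $m$, let $V_m$ be the distributional transform of $G(m)$ conditional on $W$, formed with this $\xi$. It is jointly measurable in $(m,W,Z(0),\xi)$. Set

$$Y(1,m)=Q_{W,m}(V_m),$$

draw $M(0)$ from $G$, and complete the model. This model has the form (1), with $U$ consisting of $Z(0)$, $Z(1)$, $\xi$, and the noise of $Y(0,\cdot)$. Since $G(m)=R^h_{W,m}(V_m)$, equation (a5) equals $\theta^+(h)$. Using $Q_{W,m}(1-V_m)$ gives $\theta^-(h)$. This proves (a).

For (b), it remains to show that the maximum is attained; the minimum is symmetric. First let $Y$ be bounded, and rescale it to $[0,1]$. For a nonnegative integrable quantile function $R$ and $s\in[0,1]$,

$$\int_s^1R(u)\,du=\min_{c\in[0,\infty]}\Big\{c(1-s)+\int_0^1(R(u)-c)_+\,du\Big\}.$$

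Indeed, $R\le c+(R-c)_+$ gives one inequality, and $c=R(s)$ gives equality. We use the conventions $R(0)=0$, $R(1)=R(1-)$, and $\infty\cdot0=0$. Since $Q(u)>y$ exactly when $u>F(y)$, we also have

$$\int_0^1Q(u)R(u)\,du=\int_0^1\!\int_{F(y)}^1R(u)\,du\,dy.$$

Finally, $A(c)=E\iint c(W,m,y)\{1-F_{W,m}(y)\}\,dy\,\nu(dm)$. These three identities prove (5), with the stated minimizer.

Let $\mathcal E$ be the Polish space of probability densities in $L^1(\nu)$. Let $\mathcal K_0\subset\mathcal K(\mathcal E)$ consist of the laws under which $(X,\Xi)$ has the identified law of $(X,G)$. This set is closed and tight, hence compact. Its elements are exactly the laws of $(W,G)$ under admissible $h$: given an element, draw $Z(0)$ from its identified conditional law given $(X,G)$.

The function $k_c$ lies in $[0,1]$ and is 1-Lipschitz in $\gamma$, so it is a test function. By (5), $\theta^+(h)$ is an infimum of continuous functions on $\mathcal K_0$. It is therefore upper semicontinuous and attains its maximum.

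For categorical $M$ and unbounded $Y$, truncation at $\pm B$ changes $\theta^+(h)$ by at most $\sum_mE(|Y(1,m)|-B)_+$. This tends to zero uniformly in $h$, so upper semicontinuity persists. ∎

**Appendix 3**

Equation (5) of the Lemma was proved above. For (6), let $\mathcal E$ be the simplex and define

$$\mathcal L(\Pi;c,b)=A(c)+E\,b(X,G)+E_\Pi[k_c(W,\Xi)-b(X,\Xi)],\qquad\Pi\in\mathcal K(\mathcal E).$$

This function is affine and continuous in $\Pi$ and convex in $(c,b)$.

If $\Pi\notin\mathcal K_0$, its infimum over $b$ is $-\infty$. If $\Pi\in\mathcal K_0$, the terms in $b$ cancel, and the infimum over $c$ is $\theta^+(h)$ by (5), whose minimizer lies in $[0,1]$. Thus $\max_\Pi\inf_{c,b}\mathcal L=\theta^+$. The minimax theorem and (a1) give (6). ∎

**Appendix 4**

Here we prove Theorem 2. Let $I(m)=1\{M(0)=m\}$. The identity $\theta=E\sum_mY(1,m)I(m)$ is (a5) with $I$ in place of $G$, and it needs no cross-world assumption. Given $W$, the quantile function of $I(m)$ is $1\{u>1-q(m\mid W)\}$.

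Every model has $q\in\mathcal Q$. Conversely, for $q\in\mathcal Q$, draw $M(0)$ from $q$ and then draw $Z(0)$ from its identified law given $(M(0),X)$. The argument of Appendix 2, applied to $I$ with this $M(0)$, gives (7) with both endpoints attained.

Expression (8) is an upper bound on $\theta$ because

$$Y(1,M(0))\le\lambda(M(0),X)+a(W)+\sum_m\{Y(1,m)-\lambda(m,X)-a(W)\}_+.$$

For the reverse inequality, apply Appendix 3 to $I$, with $\mathcal E$ the set of vertices $\iota_m$ of the simplex. Given $(c,b)$, put

$$\lambda(m,x)=b(x,\iota_m),\qquad s_m(w)=k_c(w,\iota_m)=\int_0^1\{1-c(w,m,y)\}\,dy,$$

and $a(w)=\max_m\{s_m(w)-\lambda(m,x)\}$. Since $1-F_{w,m}$ is nonincreasing and $0\le c\le1$,

$$\int_0^1c\,(1-F_{w,m})\,dy\ge\int_{s_m}^1(1-F_{w,m})\,dy=E[\{Y(1,m)-s_m\}_+\mid W=w].$$

Because $s_m\le\lambda+a$, expression (8) is at most the objective in (6). Taking infima completes (a).

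For (b), condition (ii-c) gives $\theta=\sum_mE[q(m\mid W)\mu(W,m)]$. Any $q\in\mathcal Q$ is realized by generating $M(0)$ and $Z(0)$ as above and drawing $Y(1,m)$ from $F_{W,m}$. The set of values is closed because $\mathcal Q$ is weak* compact and $\mu(W,m)$ is integrable. ∎

**Appendix 5**

Here we prove Theorem 3. By (ii-c) and (ii-b), respectively, the two sides of (9) equal $P(M(0)=m'\mid Y(1,m),X)$. This proves (a).

For (b), let $\mathcal E$ be the compact space of triples $(\gamma,m',\mathbf y)$, and write $\Xi=(G',M',\mathbf Y)$. Consider

$$\mathcal L=E\,b(X,G,M(0))+E_\Pi\Big[Y_{M'}-b(X,G',M')-\sum_m\{\chi_m(W,M',Y_m)+\omega_m(X,G',M',Y_m)\}\Big].$$

The multipliers $(b,\chi,\omega)$ form a linear space, and any test function of the appropriate arguments can be centered to give a permitted $\chi_m$ or $\omega_m$. Hence the infimum of $\mathcal L$ is $-\infty$ unless, under $\Pi$,

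- $(X,G',M')$ has the identified law of $(X,G,M(0))$;
- $Y_m\mid W,M'\sim F_{W,m}$ for every $m$;
- $P(M'=m'\mid X,G',Y_m)=G'(m')$ for all $m$ and $m'$.

When these conditions hold, $\mathcal L=E_\Pi Y_{M'}$. They define a closed convex subset of $\mathcal K(\mathcal E)$.

Every model satisfying (i) and (ii) yields such a $\Pi$. Conversely, given such a $\Pi$, set $M(0)=M'$ and $Y(1,m)=Y_m$. Draw $Z(0)$ from its identified law given $(X,G)$, evaluated at $(X,G')$. Then $G=G'$ almost surely, and (a3) and (a4) hold, so the completed model satisfies (i) and (ii).

The upper endpoint is therefore $\max_\Pi\inf\mathcal L$, and it is attained. The minimax theorem and (a1) give (10). ∎

**Appendix 6**

*Proof of Corollary 1.* Let $R^S_W$ be the quantile function of $S$ given $W$ under $h$. By (11), for almost every $u$, $R^h_{W,m}(u)$ equals $p+vR^S_W(u)$ if $v\ge0$ and $p+vR^S_W(1-u)$ otherwise. Substitution in (4) gives

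$$\theta^+(h)=\theta_0+E[D\,R^S_W(V)],\qquad\theta^-(h)=\theta_0+E[D\,R^S_W(1-V)].$$

Given $X$, both $R^S_W(V)$ and $R^S_W(1-V)$ have the law of $S$. Rearrangement given $X$ yields the stated bounds.

To attain them, couple $(W,V)$ with $Z(0)$ so that $D$ and $S$ are comonotone, or countermonotone, given $X$. Set $Y(1,m)=Q_{W,m}(V)$ if $v\ge0$ and $Q_{W,m}(1-V)$ otherwise. Draw $M(0)$ from $G$ and complete the model. Then (a5) equals $\theta_0+E[DS]$. Replacing $G$ by $I$, as in Appendix 4, proves the last assertion. ∎

*A gluing construction.* The other corollaries use a signal $\Lambda$ that is at least as informative about $Z(1)$ as each outcome, in the sense of Blackwell (1953). Fix $X=x$, and suppose that

- $\Lambda\perp\!\!\!\perp M(0)\mid Z(1)$;
- the $Y(1,m)$ are drawn given $\Lambda$ and satisfy (a2);
- the law of $(\Lambda,M(0))$ also arises from a Markov chain $\Lambda\to Z(0)\to M(0)$ with the identified law of $(Z(0),M(0))$.

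Draw $Z(0)$ given $(\Lambda,M(0))$ according to that chain. Then $\Lambda$ is independent of $M(0)$ given $Z(0)$, and also given $Z(1)$. The same holds for the $Y(1,m)$, so (a3) and (a4) are satisfied.

*Proof of Corollary 2.* The law of $(Z(0),M(0))$ is obtained from $M(0)=1\{M^*>\tau\}$, where $(Z(0),M^*)$ is standard bivariate normal with correlation $r$. For any $N$ jointly normal with $M^*$,

$$\operatorname{cov}(N,1\{M^*>\tau\})=\operatorname{cov}(N,M^*)\,\varphi(\tau).$$

Now let $N$ be a normal variable coupled arbitrarily with $(Z(0),M(0))$. Rearrangement gives the attainable bounds

$$|\operatorname{cov}(N,M(0))|\le\operatorname{sd}(N)\,\varphi(\tau),\qquad|\operatorname{cov}(N,G(1))|\le\operatorname{sd}(N)\,|r|\,\varphi(\tau).\tag{a6}$$

Rows 1 and 3 of Table 1 follow, because there $\theta-\theta_0$ equals $\delta\operatorname{cov}(Z(1),G(1))$ and $\delta\operatorname{cov}(Z(1),M(0))$, respectively. Rows 4 and 5 follow from Corollary 1, since

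$$D=\mu_1-\mu_0+\delta Z(1)+\sigma\Phi^{-1}(V).$$

For (12), $R^S_W(V)$ and $R^S_W(1-V)$ are the values of $S$ at $Z(0)=\rho Z(1)\pm\operatorname{sign}(r)\sqrt{1-\rho^2}\,\Phi^{-1}(V)$. In each case $E[DS]=r\varphi(\tau)\operatorname{cov}(D,Z(0))$, which gives (12).

For row 2, write $\operatorname{cov}(Z(1),M(0))=s\varphi(\tau)$. By (ii-c), $\theta=\theta_0+\delta s\varphi(\tau)$, and (a6) gives $|s|\le1$. By (ii-c) and (ii-b),

$$\beta_ms\,\varphi(\tau)=\operatorname{cov}(Y(1,m),M(0))=\operatorname{cov}(Y(1,m),G(1)).$$

Applying (a6) to each $Y(1,m)$ gives $|s|r_Y\le|r|$.

Conversely, let $|s|\le\min(1,|r|/r_Y)$. With fresh independent standard normal $N_1$ and $N_2$, put

$$\Lambda=r_YZ(1)+\sqrt{1-r_Y^2}\,N_1,\qquad M^*=sZ(1)+\sqrt{1-s^2}\,N_2,\qquad M(0)=1\{M^*>\tau\}.$$

Let $Y(1,m)$ be $\mu_m+\beta_m\Lambda/r_Y$ plus independent centered normal noise of variance $\sigma_m^2-\beta_m^2(1-r_Y^2)/r_Y^2$. This variance is nonnegative by the definition of $r_Y$, and (a2) holds.

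The pair $(\Lambda,M^*)$ has correlation $sr_Y$. It therefore also arises from a Gaussian chain $\Lambda\to Z(0)\to M^*$ with successive correlations $sr_Y/r$ and $r$. The gluing construction applies. ∎

*Proof of Corollary 3.* Write $q(\cdot\mid z)=p+d\,(z-\pi_1)$ for a vector $d$. By (ii-c),

$$\theta=\theta_0+\pi_1(1-\pi_1)\sum_md(m)\{\mu(1,m)-\mu(0,m)\}.$$

If $l_-=l_+$, every $Y(1,m)$ is independent of $Z(1)$, and $\theta=\theta_0$ as claimed. Otherwise, (9) reads

$$d\,(L_m-\pi_1)=v\,\{P(Z(0)=1\mid Y(1,m))-\pi_0\},$$

and some $L_m$ differs from $\pi_1$ with positive probability. Hence $d=sv$ for a scalar $s$. If $v=0$, again $\theta=\theta_0$. If $v\ne0$, each $\pi_0+s(L_m-\pi_1)$ is a probability. Together with $q\ge0$, this gives (13).

Conversely, let $s$ satisfy (13), with $l_-<l_+$. Let $\Lambda\in\{l_-,l_+\}$ have mean $\pi_1$, and draw $Z(1)\sim\text{Bernoulli}(\Lambda)$. For each $m$, join the identified marginal law of $Y(1,m)$ to $\Lambda$ through

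$$P(\Lambda=l_+\mid Y(1,m))=\frac{L_m-l_-}{l_+-l_-},$$

and draw $Y(1,m)$ from the resulting law given $\Lambda$. Then $P(Z(1)=1\mid Y(1,m))=E[\Lambda\mid Y(1,m)]=L_m$, so (a2) holds.

Draw $M(0)$ from $p+sv\,(Z(1)-\pi_1)$. Its law given $\Lambda$ is $p+sv\,(\Lambda-\pi_1)$. The same law results from drawing $Z(0)\sim\text{Bernoulli}(\pi_0+s(\Lambda-\pi_1))$ and then drawing $M(0)$ from $g_0$. The gluing construction applies. ∎

**Appendix 7**

*Proof of Theorem 4(a).* By Theorem 1, some model of the form (1) has observed law $P$, the given $h$, and $\theta=\theta^*$. Let $\zeta$ be the conditional distribution function of $Z(1)$ given $X$, evaluated at $Z(1)$. It is uniform and independent of $X$, and $(X,\zeta)$ determines $W$ almost surely. We can represent the joint law as

$$Z(0)=\Psi_Z(X,\zeta,V),\qquad Y(1,m)=\Psi_m(X,\zeta,V),$$

with $V$ an independent uniform variable and $\Psi_Z,\Psi_m$ measurable.

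Divide $(0,1]$ into $N$ equal cells, where $N>1/\varepsilon$ is a power of 2. Draw $\zeta'$ uniformly from the cell containing $\zeta$. For $s\in[0,1)^N$, let $V_s$ be the fractional part of $N\zeta+s_{\lceil N\zeta\rceil}$. For every fixed $s$, the triple $(X,\zeta',V_s)$ has the same law as $(X,\zeta,V)$.

Define a new model by retaining $W$ and setting

$$Z(0)=\Psi_Z(X,\zeta',V_s),\qquad Y(1,m)=\Psi_m(X,\zeta,V_s).$$

Draw $M(0)$ from $G$, and draw the other variables as in Appendix 1. Each $Y(1,m)$ is now a function of $W$, so this is an independent errors model. The law of $(X,T,Z,M)$ and the law of the control group's data are unchanged. Since $\zeta$ and $\zeta'$ share a cell, the conditional joint distribution function of $(Z(0),Z(1))$ changes by at most $1/N$. Thus $C$ covers this model's parameter $\theta_s$ with probability at least $1-\alpha$.

Now let $s$ be uniform on $[0,1)^N$. Then $V_s$ is uniform given $(X,\zeta,\zeta')$. For bounded measurable $f$, martingale convergence gives

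$$\Delta_N(f):=E|f(X,\zeta,V)-f(X,\zeta',V)|\le2E\big|f-E[f\mid X,\lceil N\zeta\rceil,V]\big|\to0.$$

Replacing $\zeta$ by $\zeta'$ in $\theta_s=E\sum_m\Psi_m(X,\zeta,V_s)G(m)$ gives exactly $\theta^*$. Hence the mean of $|\theta_s-\theta^*|$ over $s$ is at most $\sum_m\Delta_N(\Psi_m)$, which tends to zero.

With probability at least $1-n^2/N$, the treated observations fall in distinct cells. On that event, after averaging over $s$, their values of $V_s$ are independent uniforms given the remaining data. Their outcomes then have the same conditional law as under $P$. The averaged law of the sample is therefore within $n^2/N$ of $P^n$ in total variation. For every $\kappa>0$,

$$P\{\operatorname{dist}(\theta^*,C)\le\kappa\}\ge1-\alpha-\frac1\kappa\sum_m\Delta_N(\Psi_m)-\frac{n^2}N.$$

Letting $N\to\infty$ and then $\kappa\downarrow0$ proves the claim. By Theorem 1, every point of $[\theta^-,\theta^+]$ belongs to $[\theta^-(h),\theta^+(h)]$ for some $h$, which gives the unrestricted case.

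For the two effects, $E[Y(0)]$ is the same in all these models. The mean absolute change in $E[Y(1)]$ is at most $\Delta_N(\sum_mg_1(m\mid W)\Psi_m)$, which tends to zero. The same argument therefore applies.

*Proof of Theorem 4(b).* Write $a_{c,b}(w)=\max_\gamma[k_c(w,\gamma)-b(x,\gamma)]$. The objective in (6) is the mean of

$$\psi_{c,b}=\frac T{e(X)}\left\{\frac{\int_0^Yc(Z,X,M,y)\,dy}{g_1(M\mid Z,X)}+a_{c,b}(Z,X)\right\}+\frac{1-T}{1-e(X)}\,b\big(X,g_0(\cdot\mid Z,X)\big).$$

Replacing $(c,b)$ by $(c',b')$ changes this mean by at most

$$2E\sum_m\|c(W,m,\cdot)-c'(W,m,\cdot)\|_1+2E\|b(X,\cdot)-b'(X,\cdot)\|_\infty.$$

Fix countable dense subsets of the $[0,1]$-valued functions in $L^1[0,1]$ and of the continuous functions on the simplex. Also fix countable generating algebras for the spaces of $w$ and $x$. List as $(c_j,b_j)$ all pairs that are simple functions on these algebras with values in those dense subsets.

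This list does not depend on $P$, and for every $P$ it is dense in the displayed distance. Writing $\psi_j=\psi_{c_j,b_j}$, we obtain $\inf_jE\psi_j=\theta^+$ from (6).

Let $B_j$ be a known bound on $|\psi_j|$, and let $\bar\psi_j$ be the sample mean. Define

$$\hat\theta_n^+=\min_{j\le n}\left\{\bar\psi_j+B_j\sqrt{\frac{2\log(2n^3/\alpha)}n}\right\}.$$

Hoeffding's inequality and a union bound give $P(\hat\theta_n^+<\theta^+)\le\alpha/(2n^2)$. The Borel–Cantelli lemma then gives $\liminf\hat\theta_n^+\ge\theta^+$ almost surely. The strong law gives $\limsup\hat\theta_n^+\le E\psi_j$ for every $j$. Hence $\hat\theta_n^+\to\theta^+$ almost surely.

Applying the construction to $1-Y$ gives the lower endpoint, and the two error probabilities sum to at most $\alpha$. For the two effects, subtract $TY/e(X)$ or $(1-T)Y/\{1-e(X)\}$ from each $\psi_j$. These choices bound $-NIE$ and $NDE$, respectively. ∎
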